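\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rnm}{\mathcal{R}((a+1)^na^m)}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[Sufficient conditions for Schur-positivity]{Sufficient conditions for Schur-positivity among equitable ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the ribbons with $n$ rows of length $(a+1)$ and $m$ rows of length $a$, where $a\geq 2$. The long rows cut such a ribbon $\alpha$ into runs of short rows. Let $g(\alpha)$ be the length of the shortest run. Tom and van Willigenburg proved that $r_\alpha-r_\beta$ can be Schur-positive only if $g(\alpha)\geq g(\beta)$. We prove a converse: the difference is Schur-positive whenever $g(\alpha)\geq g(\beta)+28\log_2n+330$. The logarithmic term is necessary, up to a constant factor. It follows that when the long rows are sparse, almost all pairs of these ribbons are comparable in the Schur-positivity order, and a single statistic tells which is larger.

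The proof rests on new inequalities that measure, for all Schur coefficients at once, how much a ribbon Schur function changes when one row is moved. They allow one favourable move to pay for arbitrarily many unfavourable ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Schur functions record the irreducible characters of the symmetric and general linear groups, as well as the Schubert classes of the Grassmannian. A symmetric function is Schur-positive if its coefficients in this basis are nonnegative. For skew shapes $A$ and $B$, the Schur-positivity of $s_A-s_B$ means that one skew representation contains another, so it is a simultaneous inequality between two whole families of Littlewood-Richardson coefficients. No general criterion for it is known. Necessary conditions are usually obtained from a few extreme coefficients \cite{McN,Tom}. Sufficient conditions are usually obtained from an operation on shapes that increases the function. The cell transfer theorem of Lam, Postnikov and Pylyavskyy \cite{LPP} is of this kind, as are its recent extensions \cite{LN,Spe}. The two kinds of condition are known to meet in a few families, such as ribbons with decreasing rows \cite{KWvW} and multiplicity-free ribbons \cite{MvW09}.

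Equitable ribbons are a demanding test case. McNamara and van Willigenburg showed that every maximal connected skew shape is one, and that the equitable ribbons with a given number of rows and cells all contain exactly the same Schur functions \cite{MvW12}. Comparing two of them is therefore purely a question about the sizes of coefficients. Tom and van Willigenburg \cite{TvW} studied the poset $\Rnm$ of ribbons with $n$ long rows of length $(a+1)$ and $m$ short rows of length $a$. They found that it is a chain only in a few small cases, and they gave two necessary conditions for an order relation. The main one asks that the larger ribbon have its long rows better spread out. In particular, if $g(\alpha)$ is the length of the shortest run of short rows in $\alpha$, then
$$r_\alpha\geq_s r_\beta\quad\Longrightarrow\quad g(\alpha)\geq g(\beta).$$
We show that this condition is almost sufficient. For every $a\geq2$, $n\geq 1$ and $m$,
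$$g(\alpha)\geq g(\beta)+28\log_2n+330\quad\Longrightarrow\quad r_\alpha>_s r_\beta,$$
whatever the rest of the two ribbons looks like. Consequently, once $m$ is much larger than $n^2\log n$, all but a vanishing proportion of the pairs in $\Rnm$ are comparable. We do not obtain a complete description of the poset, since pairs with nearly equal values of $g$ remain undecided. When $m$ and $n$ are of the same order, this includes most pairs.

In general $\beta$ cannot be turned into $\alpha$ by exchanges of adjacent rows that all increase the function. We therefore have to show that one increase outweighs many decreases, in every Schur coefficient. We do this by bounding each change above or below by a product of skew Schur functions, and then comparing the products by cutting shapes apart and gluing them together. The sign of a single change is found with Temperley-Lieb immanants \cite{Hai,RS05,RS06}, following the method of \cite{LPP}. The resulting lexicographic rule extends the row exchange theorem of \cite[Subsection 3.2]{TvW}. Numerical antecedents of such rules appear in work on continuants \cite{Ram} and on descent statistics \cite{EM}.

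Section~\ref{sec:background} fixes notation and recalls the results we need. In Section~\ref{sec:exchange} we prove the lexicographic rule, Theorem~\ref{thm:lex}. In Section~\ref{sec:gluing} we prove Theorem~\ref{thm:glue}, which joins two skew shapes and gains an exponentially large factor in doing so. Section~\ref{sec:steps} uses these tools to estimate the effect of moving a long row, from below in Proposition~\ref{prop:gain} and from above in Proposition~\ref{prop:loss}. Finally, Section~\ref{sec:main} contains our sufficient condition, Theorem~\ref{thm:main}, its consequence for typical pairs, Corollary~\ref{cor:almost}, and the proof that a logarithmic margin is needed, Proposition~\ref{prop:sharp}.

\section{Background}\label{sec:background}

We write $F\geq_sG$ if all Schur coefficients of $F-G$ are nonnegative, and $F>_sG$ if also $F\neq G$. Such inequalities may be added, and may be multiplied by Schur-positive functions. An integer $a\geq2$ is fixed throughout.

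\subsection{Skew shapes and overlaps}\label{subsec:shapes}

We draw skew shapes in English notation and list their rows from \emph{bottom to top}. A skew shape is determined by its row lengths $\rho_1,\ldots,\rho_\ell$ and its \emph{overlaps} $o_1,\ldots,o_{\ell-1}$, where $o_s$ is the number of columns that meet both row $s$ and row $s+1$. We denote it by $(\rho;o)$. If an overlap is $0$, then the skew Schur function factors accordingly. A \emph{ribbon} has all overlaps equal to $1$. We identify it with the composition $\alpha$ of its row lengths and write $r_\alpha$ for its skew Schur function. A string of $k$ parts equal to $a$ is written $a^k$.

Reversing both lists of a shape $A$ gives its rotation $A^*$, and $s_{A^*}=s_A$. Hence the direction in which rows are listed is immaterial. The \emph{concatenation} $A\cdot B$ lists the rows of $A$ and then those of $B$, with overlap $1$ between them. The \emph{near-concatenation} $A\odot B$ instead merges the last row of $A$ with the first row of $B$. By \cite[I.5, Example 21(a)]{Mac},
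\begin{equation}\label{eq:product}
s_As_B=s_{A\cdot B}+s_{A\odot B}.
\end{equation}

For sets of integers $I$ and $J$ of equal size, let $[I\,|\,J]=\det(h_{j-i})_{i\in I,j\in J}$, where $h_0=1$ and $h_k=0$ for $k<0$. We call the elements of $I$ \emph{sources} and those of $J$ \emph{sinks}. The Jacobi-Trudi identity says that $s_{(\rho;o)}=[I\,|\,J]$ when the sources $i_1<\cdots<i_\ell$ and sinks $j_1<\cdots<j_\ell$ satisfy
\begin{equation}\label{eq:jt}
j_s-i_s=\rho_s\qquad\hbox{and}\qquad j_s-i_{s+1}=o_s-1.
\end{equation}

The next lemma comes from the proof of \cite[Proposition 3.1]{MvW12}.

\begin{lemma}\label{lem:slide}
Let $B$ be obtained from $A$ by sliding all rows above a given row one position to the right, or by sliding all columns to the right of a given column one position up. Then $s_B\geq_ss_A$. In particular, decreasing an overlap weakly increases a skew Schur function.
\end{lemma}

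\begin{proof}
Sliding rows in this way takes Littlewood-Richardson tableaux to Littlewood-Richardson tableaux of the same content, and is injective. The statement for columns follows by transposing.
\end{proof}

Two families of shapes will occur repeatedly.

\begin{definition}\label{def:strips}
For $k\geq1$, the \emph{double strip} $D_k$ has $k$ rows of length $2a$. The shape $S_k$ has one row of length $(a+1)$ followed by $k$ rows of length $2a$. In both shapes every overlap is $a+1$.
\end{definition}

\begin{example}
If $a=3$, then $D_2=(6,6;4)=86/2$ and $S_2=(4,6,6;4,4)=864/2$.
\end{example}

By Lemma~\ref{lem:slide}, for all $k,l\geq1$ we have
\begin{equation}\label{eq:cutstrips}
s_{D_{k+l}}\leq_ss_{D_k}s_{D_l},\qquad s_{S_{k+l}}\leq_ss_{S_k}s_{D_l},\qquad s_{S_k}\leq_sh_{a+1}s_{D_k}.
\end{equation}

\subsection{Equitable ribbons}\label{subsec:equitable}

Let $\Rnm$ be the set of ribbons with $n$ \emph{long} rows of length $(a+1)$ and $m$ \emph{short} rows of length $a$. We compare its elements by comparing their ribbon Schur functions.

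\begin{definition}
Write $\alpha\in\Rnm$ as
$$\alpha=a^{p_0}(a+1)a^{p_1}\cdots(a+1)a^{p_n},\qquad p_i\geq0.$$
The tuple $(p_0,\ldots,p_n)$ is the \emph{profile} of $\alpha$ and its entries are the \emph{gaps}. The \emph{minimum gap} is $g(\alpha)=\min(p_0,\ldots,p_n)$.
\end{definition}

\begin{example}
For $a=4$, the ribbon $\alpha=44\,5\,444\,5\,4$ has profile $(2,3,1)$, so $g(\alpha)=1$.
\end{example}

\begin{theorem}\label{thm:necessary}\cite[Section 6]{TvW}
Let $\alpha,\beta\in\Rnm$, and let $q_j$ denote the number of gaps equal to $j$. If $r_\alpha\geq_sr_\beta$, then $q_0(\alpha)q_1(\alpha)\cdots$ is lexicographically at most $q_0(\beta)q_1(\beta)\cdots$. In particular, $g(\alpha)\geq g(\beta)$.
\end{theorem}

\subsection{Temperley-Lieb immanants}\label{subsec:tl}

Take sources $x_1\leq\cdots\leq x_\ell$ and sinks $y_1\leq\cdots\leq y_\ell$, now with repetitions allowed. Place them on a circle in the order $x_1,\ldots,x_\ell,y_\ell,\ldots,y_1$. A \emph{colouring} makes each of these points red or blue, with equally many red sources and red sinks. Its \emph{value} is the product of the red minor and the blue minor of the matrix $(h_{y_j-x_i})$. A noncrossing perfect matching of the points is \emph{compatible} with the colouring if every arc joins a source and a sink of the same colour, two sources of different colours, or two sinks of different colours.

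The following combines results of Haiman \cite{Hai} and of Rhoades and Skandera \cite{RS05,RS06}. It is presented in this form in \cite[Section 2]{LPP}.

\begin{theorem}\label{thm:tl}
There are symmetric functions $\Imm_M\geq_s0$, indexed by the noncrossing perfect matchings $M$, such that the value of every colouring is the sum of $\Imm_M$ over the matchings compatible with it.
\end{theorem}

We will use two consequences. If $M$ is compatible with a colouring of value $0$, then $\Imm_M=0$. Also, changing the colours at both ends of one arc of $M$ produces another colouring compatible with $M$.

\section{Exchanging rows}\label{sec:exchange}

In this section we determine the sign of the change that results when a cell is moved from one row of a ribbon to the next. For a nonempty composition $u$, let $u^+$ be $u$ with its first part increased by one.

\begin{definition}
For nonempty compositions $u$ and $w$, set
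$$\Delta(u,w)=r_ur_{w^+}-r_{u^+}r_w.$$
Write $u\succ w$ if $u$ is a proper initial segment of $w$, or if $u_i>w_i$ for the least $i$ with $u_i\neq w_i$.
\end{definition}

Clearly $\Delta(w,u)=-\Delta(u,w)$. Since $u^*\odot w^+=(u^+)^*\odot w$, Equation~\eqref{eq:product} gives
\begin{equation}\label{eq:move}
\Delta(u,w)=r_{u^*\cdot w^+}-r_{(u^+)^*\cdot w}.
\end{equation}
It also gives, for every nonempty composition $\xi$,
\begin{equation}\label{eq:linear}
\Delta(u\cdot\xi,w)+\Delta(u\odot\xi,w)=r_\xi\,\Delta(u,w).
\end{equation}

\begin{theorem}\label{thm:lex}
If $u\succ w$, then $\Delta(u,w)\geq_s0$. Moreover, for $k\geq1$ and any composition $\zeta$,
\begin{equation}\label{eq:strip}
\Delta(a^k,a^{k+1}\cdot\zeta)=s_{S_k\cdot\zeta}.
\end{equation}
\end{theorem}

\begin{example}
For $a=2$, $k=1$ and $\zeta$ empty, Equations~\eqref{eq:move} and \eqref{eq:strip} give $r_{232}-r_{322}=s_{43}$.
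\end{example}

The main case of the theorem is an inequality between minors. We will need this inequality again in Section~\ref{sec:gluing}.

\begin{lemma}\label{lem:minors}
Let $I,J,I',J'$ be finite sets of integers with $|J|=|I|+1$ and $|J'|=|I'|+1$, and let $x<y$ be less than all their elements. Suppose that an integer $k$ lies in $I'$ and $J'$, but in neither $I$ nor $J$. Suppose also that below $k$ the sets $I$ and $I'$ agree, the sets $J$ and $J'$ agree, and $I$ and $J$ have equally many elements. Then
$$[I\cup\{y\}\,|\,J]\,[I'\cup\{x\}\,|\,J']\geq_s[I\cup\{x\}\,|\,J]\,[I'\cup\{y\}\,|\,J'].$$
\end{lemma}

\begin{proof}
The right side is the value of a colouring in which the sources $I\cup\{x\}$ and sinks $J$ are red, while the sources $I'\cup\{y\}$ and sinks $J'$ are blue. The left side is obtained by interchanging the colours of $x$ and $y$. Let $M$ be compatible with the first colouring and satisfy $\Imm_M\neq0$. By Theorem~\ref{thm:tl}, it is enough to show that $M$ joins $x$ to $y$, for then $M$ is also compatible with the second colouring.

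Two equal sources must be joined by $M$. Otherwise we could recolour one arc to give them the same colour, and a minor would have two equal rows. The same holds for sinks. So all points of value less than $k$, other than $x$ and $y$, are joined in adjacent pairs. Once we ignore these pairs, the four points
$$\hbox{sink }k,\qquad x,\qquad y,\qquad\hbox{source }k$$
are consecutive on the circle. Their colours are blue, red, blue, blue. Hence the first two are not joined, and neither are the last two.

Suppose that $x$ is not joined to $y$. As $M$ is noncrossing, the four points then lie on four different arcs, whose other ends have value greater than $k$. Recolour some of these arcs so that sink $k$ is red and the other three points are blue. Among the points of value at most $k$, there is now one more red sink than there are red sources. Since $h_{j-i}=0$ for $i>j$, the red minor vanishes. Thus $\Imm_M=0$, a contradiction.
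\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
First let $w=u\cdot\xi$, where $u$ has $k$ parts and $\xi$ is nonempty. Consider the skew shape with row lengths
$$u_1+1,\ u_1+u_2,\ \ldots,\ u_{k-1}+u_k,\ u_k+\xi_1,\ \xi_2,\ \xi_3,\ \ldots$$
and overlaps $u_1+1,\ldots,u_k+1,1,1,\ldots$. Its southeast border is the ribbon $w^+$, and removing that border leaves the ribbon $u$, which begins on the second diagonal. The Hamel-Goulden determinant \cite{HG} of this decomposition shows that the skew Schur function of the shape is $r_{w^+}r_u-r_{u^+}r_w$. Hence $\Delta(u,w)\geq_s0$. Taking $u=a^k$ and $\xi=a\cdot\zeta$ gives Equation~\eqref{eq:strip}.

Now let the first difference between $u$ and $w$ be $u_i>w_i$. If $w_i$ is the last part of $w$, then $u=w\odot\xi$ for some $\xi$. By Equation~\eqref{eq:linear} and the first case,
$$\Delta(u,w)=-\Delta(w\cdot\xi,w)=\Delta(w,w\cdot\xi)\geq_s0.$$

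Otherwise, use Equation~\eqref{eq:jt} to write $r_u=[I\cup\{1\}\,|\,J]$ and $r_w=[I'\cup\{1\}\,|\,J']$. Here $J$ consists of the partial sums of $u$ increased by one, and $I$ is $J$ without its largest element. The same is true of $J'$ and $I'$ for $w$. Replacing the source $1$ by $0$ yields $r_{u^+}$ and $r_{w^+}$. Lemma~\ref{lem:minors} now applies with $x=0$, $y=1$ and $k=1+w_1+\cdots+w_i$.
\end{proof}

\section{Gluing skew shapes}\label{sec:gluing}

By Equation~\eqref{eq:product}, cutting a shape in two increases its skew Schur function. Here we prove an inequality in the opposite direction: two shapes can be joined, provided that a double strip is used up in the process.

\begin{definition}
A skew shape is \emph{open} if its top row has at least $a$ cells, and at least $a-1$ of these have no cell below them.
\end{definition}

Every $S_k$ is open, and so is every ribbon whose last part is at least $a$.

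\begin{theorem}\label{thm:glue}
Let $A$ and $B$ be open skew shapes and $t\geq0$. Then
$$2^t\,s_A\,s_B\,s_{D_{6+14t}}\leq_s s_{A\cdot a^{12+28t}\cdot B^*}.$$
\end{theorem}

The proof needs three lemmas. The first says that consecutive overlaps $0,2$ may be replaced by $1,1$. It relies on moving cells from a row to a shorter neighbour, as in \cite[Corollary 2.8]{KWvW}.

\begin{lemma}\label{lem:transfer}
Let $A$ be open and let $C$ be a nonempty skew shape. Then
$$s_A\,s_{(a,a;2)\cdot C}\leq_ss_{A\cdot a^2\cdot C}.$$
\end{lemma}

\begin{proof}
Let $Z=a\cdot a\cdot C$ and $Z'=1\cdot(2a-1)\cdot C$. The shape $(a,a;2)\cdot C$ has sources $0,a-1,2a-1,\ldots$ and first sink $a$. Expand its determinant along this sink and then use Equation~\eqref{eq:product} to obtain
$$s_{(a,a;2)\cdot C}=h_as_{a\cdot C}-h_1s_{(2a-1)\cdot C}=s_Z-s_{Z'}.$$

Next write $s_{(A\odot a)^*}=[I\cup\{0\}\,|\,J]$ and $s_{(2a-1)\cdot C}=[I'\cup\{0\}\,|\,J']$. Since $A$ is open, all elements of $I$ and $J$ are at least $2a$. The least element of both $I'$ and $J'$ is $2a-1$. Lemma~\ref{lem:minors}, with $x=0$, $y=a-1$ and $k=2a-1$, gives
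$$s_{A\odot1}\,s_{(2a-1)\cdot C}\geq_ss_{A\odot a}\,s_{a\cdot C}.$$
Subtracting $s_{A\odot(2a)\cdot C}$ from both sides, we find that $s_{A\odot Z'}\geq_ss_{A\odot Z}$. Therefore
$$s_{A\cdot Z}=s_A(s_Z-s_{Z'})+s_{A\cdot Z'}+(s_{A\odot Z'}-s_{A\odot Z})\geq_ss_A\,s_{(a,a;2)\cdot C}.\qedhere$$
\end{proof}

The second lemma extracts four overlaps equal to $2$ from a double strip, while making only two cuts.

\begin{lemma}\label{lem:unfold}
Let $E=(a^4;2,1,1)$ and $F=(a^4;2,1,2)$. Then $s_{D_6}\leq_ss_E^2\,s_F$.
\end{lemma}

\begin{proof}
Put $c_s=s(a-1)$. Number the rows of $D_6$ by $0,\ldots,5$, so that row $i$ occupies the columns in the interval $[c_i,c_{i+2}+1]$. For each $s=1,\ldots,6$, slide the columns to the right of $c_s$ one position up. The new shape has rows $0,\ldots,11$. Row $0$ occupies $[c_0,c_1]$ and row $11$ occupies $[c_6+1,c_7+1]$. For $1\leq i\leq5$, row $2i-1$ occupies $[c_i,c_{i+1}]$ and row $2i$ occupies $[c_i+1,c_{i+1}+1]$. So all twelve rows have length $a$, and the overlaps are
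$$1,\ a-1,\ 2,\ a-1,\ 2,\ a-1,\ 2,\ a-1,\ 2,\ a-1,\ 1.$$
Decrease these to $1,1,2,0,2,1,2,0,2,1,1$. The resulting shape has components $E^*$, $F$ and $E$, and Lemma~\ref{lem:slide} completes the proof.
\end{proof}

The third lemma is the source of the factor $2^t$.

\begin{lemma}\label{lem:two}
We have $2s_{D_2}\leq_sr_{aa}^2$.
\end{lemma}

\begin{proof}
By Pieri's rule,
$$s_{D_2}=\sum_{j=a+1}^{2a}s_{(4a-j,j)}\qquad\hbox{and}\qquad r_{aa}=\sum_{j=1}^as_{(2a-j,j)}.$$
A product $s_\lambda s_\mu$ always contains $s_{\lambda+\mu}$. So for $a<j<2a$, the function $s_{(4a-j,j)}$ occurs in $s_{(a,a)}s_{(3a-j,j-a)}$, and this product appears twice in $r_{aa}^2$. Lastly, $s_{(2a,2a)}$ occurs in both $s_{(a,a)}^2$ and $s_{(2a-1,1)}^2$, which are different terms because $a\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Let $t=0$. Lemma~\ref{lem:transfer} gives $s_As_E\leq_ss_{A\cdot a^4}$ and $s_Bs_E\leq_ss_{B\cdot a^4}$. It also gives $s_{A\cdot a^4}s_F\leq_ss_X$, where $X=A\cdot a^6\cdot(a,a;2)$. Since $X^*=(a,a;2)\cdot a^6\cdot A^*$, a fourth application yields
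$$s_{B\cdot a^4}\,s_X\leq_ss_{B\cdot a^{12}\cdot A^*}=s_{A\cdot a^{12}\cdot B^*}.$$
Together with Lemma~\ref{lem:unfold}, this proves the case $t=0$.

By Lemma~\ref{lem:two} and two uses of this case, every open shape $A$ satisfies
$$2s_A\,s_{D_2}\,s_{D_6}^2\leq_ss_A\,(r_{aa}s_{D_6})^2\leq_ss_{A\cdot a^{28}}.$$
The shape $A\cdot a^{28}$ is again open. By \eqref{eq:cutstrips} we have $s_{D_{6+14t}}\leq_s(s_{D_2}s_{D_6}^2)^t\,s_{D_6}$. So we may apply the last display $t$ times, and then apply the case $t=0$ once more.
\end{proof}

\section{Moving a long row}\label{sec:steps}

We now return to $\Rnm$ and estimate what happens when one long row moves.

\begin{definition}
A \emph{step} exchanges a long row with an adjacent short row. A step that moves the $i$-th long row changes $(p_{i-1},p_i)$ to $(p_{i-1}\pm1,p_i\mp1)$, and its \emph{length} is the least of these four numbers. A step from $\beta$ to $\alpha$ is \emph{rising} if $r_\alpha\geq_sr_\beta$.
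\end{definition}

Up to reversing both ribbons, every step is \emph{forward}, meaning that it increases $p_{i-1}$. If a forward step takes $\beta$, with profile $(p_0,\ldots,p_n)$, to $\alpha$, then by Equation~\eqref{eq:move},
\begin{equation}\label{eq:step}
r_\alpha-r_\beta=\Delta(u,w),
\end{equation}
where
$$u=a^{p_{i-1}+1}(a+1)a^{p_{i-2}}\cdots(a+1)a^{p_0},\qquad w=a^{p_i}(a+1)a^{p_{i+1}}\cdots(a+1)a^{p_n}.$$
Here $\alpha=u^*\cdot w^+$. By Theorem~\ref{thm:lex}, the step is rising if
\begin{equation}\label{eq:rising}
(p_{i-1}+1,p_{i-2},\ldots,p_0)<_{lex}(p_i,p_{i+1},\ldots,p_n),
\end{equation}
where a proper initial segment counts as smaller.

\subsection{Evening out the gaps}\label{subsec:even}

The following argument is of a type familiar from the theory of balanced words \cite[Chapter 2]{Lot}.

\begin{lemma}\label{lem:even}
Suppose that $s=0$, or that $s\geq1$ and $p_{s-1}\leq\min(p_s,\ldots,p_n)$. Then rising steps that alter only $p_s,\ldots,p_n$ can make these gaps differ by at most one. Each of these steps leaves $\min(p_s,\ldots,p_n)$ unchanged or increases it by one.
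\end{lemma}

\begin{proof}
Let $k=\min(p_s,\ldots,p_n)$, and suppose that one of these gaps is at least $k+2$. Choose $i,i'\geq s$ with $p_i=k$ and $p_{i'}\geq k+2$ so that $d=|i-i'|$ is least. All gaps strictly between them equal $k+1$. Take the step that increases $p_i$ at the expense of its neighbour in the direction of $i'$.

We check condition \eqref{eq:rising} or its mirror image. The sequence of gaps read from that neighbour towards $i'$ begins with $d-1$ entries $k+1$, followed by an entry that is at least $k+2$. The other sequence begins with $k+1$ and continues with the gaps on the far side of $i$. By the choice of $d$, its first $d$ entries are at most $k+1$ for as long as their indices are at least $s$. If it reaches the index $s-1$, then that entry is at most $k$. So this second sequence is lexicographically smaller, and the step is rising.

If $d=1$, the step decreases $\sum p_j^2$. If $d>1$, it preserves this sum and decreases $d$. Hence the process terminates. The assertion about the minimum is clear, and it shows that the hypothesis is preserved.
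\end{proof}

\subsection{Gains and losses}\label{subsec:estimates}

The next two propositions bound the effect of a step in terms of the same kind of product.

\begin{definition}
Let $\beta\in\Rnm$ satisfy $p_{i-1}+p_i\geq2k+12$. Define $\beta\langle i,k\rangle$ to be the ribbon obtained by deleting the $i$-th long row, and then deleting $2k+12$ short rows from the merged gap. It has $n-1$ long rows and $m-2k-12$ short rows.
\end{definition}

\begin{proposition}\label{prop:gain}
Let a forward step of the $i$-th long row take $\beta$ to $\alpha$. Put $k=p_0+1$ if $i=1$, and $k=p_{i-1}+2$ if $i\geq2$. If $p_i\geq k+14$, then
$$r_\alpha-r_\beta\geq_ss_{S_k}\,s_{D_6}\,r_{\beta\langle i,k\rangle}.$$
\end{proposition}

\begin{proof}
In Equation~\eqref{eq:step} we can write $w=a^{k+13}\cdot\zeta$, where $\zeta$ begins with a short row. By Equation~\eqref{eq:strip} and Theorem~\ref{thm:glue},
$$\Delta(a^k,w)=s_{S_k\cdot a^{12}\cdot\zeta}\geq_ss_{S_k}\,s_{D_6}\,r_\zeta.$$
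If $i=1$, then $u=a^k$ and $\zeta=\beta\langle i,k\rangle$, so we are done.

If $i\geq2$, then $u=a^k\odot\xi$ for a composition $\xi$ with first part $1$. Since $a\geq 2$, we have $w\succ a^k\cdot\xi$, and so $\Delta(a^k\cdot\xi,w)\leq_s0$. Equation~\eqref{eq:linear} now gives
$$\Delta(u,w)\geq_sr_\xi\,\Delta(a^k,w)\geq_ss_{S_k}\,s_{D_6}\,r_\xi r_\zeta.$$
Finally, $r_\xi r_\zeta\geq_sr_{\xi^*\odot\zeta}$ by Equation~\eqref{eq:product}, and $\xi^*\odot\zeta=\beta\langle i,k\rangle$.
\end{proof}

\begin{proposition}\label{prop:loss}
Let $\alpha$ and $\beta$ differ by a step of length $L$ that moves the $i$-th long row in either direction, and let $t\geq0$.
\begin{enumerate}
\item If $L\geq13+28t$, then $r_\alpha-r_\beta\leq_s4^{-t}\,r_\alpha$.
\item If $k\geq1$ and $L\geq k+13+14t$, then $r_\alpha-r_\beta\leq_s2^{-t}\,s_{S_k}\,s_{D_6}\,r_{\beta\langle i,k\rangle}$.
\end{enumerate}
\end{proposition}

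\begin{proof}
We may assume that the step from $\beta$ to $\alpha$ is forward. Both $u$ and $w$ in Equation~\eqref{eq:step} begin with $a^{L+1}$. So for $1\leq K\leq L-1$ we can write $u=a^K\cdot\xi$ and $w=a^{K+1}\cdot\zeta$, where $\xi$ and $\zeta$ begin with short rows. As $a^K\odot\xi\succ w$, Theorem~\ref{thm:lex} and Equation~\eqref{eq:linear} give
\begin{equation}\label{eq:upper}
\Delta(u,w)\leq_sr_\xi\,\Delta(a^K,w)=r_\xi\,s_{S_K\cdot\zeta}\leq_sr_\xi\,r_\zeta\,s_{S_K}.
\end{equation}

For Part 1 take $K=12+28t$. By \eqref{eq:cutstrips} we have $s_{S_K}\leq_sh_{a+1}\,s_{D_{6+14t}}^2$. Two applications of Theorem~\ref{thm:glue} bound \eqref{eq:upper} by
$$4^{-t}\,r_{\xi^*\cdot a^K\cdot(a+1)\cdot a^K\cdot\zeta}=4^{-t}\,r_\alpha.$$

For Part 2 take $K=k+12+14t$. By \eqref{eq:cutstrips} we have $s_{S_K}\leq_ss_{S_k}s_{D_6}s_{D_{6+14t}}$, and by Theorem~\ref{thm:glue},
$$r_\xi\,r_\zeta\,s_{D_{6+14t}}\leq_s2^{-t}\,r_{\xi^*\cdot a^{12+28t}\cdot\zeta}.$$
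The new gap in the last ribbon has size
$$(p_{i-1}+1-K)+(12+28t)+(p_i-K-1)=p_{i-1}+p_i-2k-12.$$
Hence this ribbon is $\beta\langle i,k\rangle$.
\end{proof}

To add up these estimates we need paths that contain few steps of each length.

\begin{lemma}\label{lem:path}
Let $\alpha,\beta\in\Rnm$ have minimum gap at least $G$. Then they are joined by a sequence of steps that passes only through ribbons of minimum gap at least $G$, and contains at most $4n$ steps of each length.
\end{lemma}

\begin{proof}
Start from either ribbon. For $i=1,\ldots,n$ in turn, move the $i$-th long row so as to decrease $p_{i-1}$ to $G$. This ends at the profile $(G,\ldots,G,m-nG)$. While one long row is moving, one adjacent gap strictly decreases and the other strictly increases, so each length occurs at most twice. Follow the sequence for one ribbon by the reverse of the sequence for the other.
\end{proof}

As a first consequence, ribbons without small gaps have nearly equal Schur coefficients.

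\begin{corollary}\label{cor:flat}
If $\alpha,\beta\in\Rnm$ have minimum gap at least $13+28\tau$, where $\tau\geq0$ is an integer, then
$$r_\beta\geq_s(1-150\,n\,4^{-\tau})\,r_\alpha.$$
\end{corollary}

\begin{proof}
Follow the path of Lemma~\ref{lem:path}. By Part 1 of Proposition~\ref{prop:loss}, a step of length $L$ multiplies each Schur coefficient by at least $1-4^{-t}$, where $t=\lfloor(L-13)/28\rfloor$. The sum of the numbers $4^{-t}$ over the path is at most $4n\cdot28\cdot\frac43\cdot4^{-\tau}\leq150\,n\,4^{-\tau}$.
\end{proof}

\section{Large ribbons and the minimum gap}\label{sec:main}

We can now prove our converse to Theorem~\ref{thm:necessary}.

\begin{theorem}\label{thm:main}
Let $a\geq2$, $n\geq1$ and $\alpha,\beta\in\Rnm$. If
$$g(\alpha)\geq g(\beta)+28\log_2n+330,$$
then $r_\alpha>_sr_\beta$.
\end{theorem}

\begin{example}
Let $n=2$ and $m=10000$. Let $\alpha$ have profile $(400,400,9200)$ and let $\beta$ have profile $(40,4980,4980)$. Then $r_\alpha>_sr_\beta$ for every $a\geq2$. A step satisfying \eqref{eq:rising} never increases the largest gap, so no sequence of such steps leads from $\beta$ to $\alpha$.
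\end{example}

\begin{remark}
The hypothesis $a\geq2$ cannot be dropped. When $a=1$ the gaps determine the column lengths, and $r_\alpha\geq_sr_\beta$ forces the longest column of $\alpha$ to be no longer than that of $\beta$ \cite{McN}. The profiles in the example violate this. We have not tried to optimize the constants $28$ and $330$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
$$\tau=\lceil\log_4(300n)\rceil,\qquad T=13+28\tau,\qquad G=g(\alpha),\qquad j=\max(g(\beta),T).$$
Since $2T+16=42+56\tau<28\log_2n+330$, the hypothesis gives
\begin{equation}\label{eq:margin}
G\geq j+T+16.
\end{equation}
Note that $m\geq(n+1)G$. We pass from $\beta$ to $\alpha$ in four stages.

\emph{Stage 1: preparation.} If $g(\beta)<T$, apply the steps of Lemma~\ref{lem:even} with $s=0$, stopping when the minimum gap reaches $T$. This must happen, because the full process ends with minimum gap at least $G$. In either case the minimum gap is now $j$. Choose a gap equal to $j$. The remaining $n$ gaps have average at least $G$, so the gaps on one side of the chosen gap do too. After reversing if necessary, the chosen gap is $p_{i-1}$ and the gaps $p_i,\ldots,p_n$ have average at least $G$. Apply Lemma~\ref{lem:even} with $s=i$. We obtain a ribbon $\beta'$ with $r_{\beta'}\geq_sr_\beta$ in which $p_{i-1}=j$, $p_i\geq G$, and all gaps are at least $T$.

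\emph{Stage 2: the gain.} Move the $i$-th long row of $\beta'$ forward one step. By \eqref{eq:margin}, Proposition~\ref{prop:gain} applies with some $k\leq j+2$. So the ribbon Schur function increases by at least
$$\Pi=s_{S_k}\,s_{D_6}\,r_\gamma,\qquad\hbox{where }\gamma=\beta'\langle i,k\rangle.$$
The merged gap of $\gamma$ is at least $G-k-14\geq T$, so $g(\gamma)\geq T$.

\emph{Stage 3: evening out.} Apply Lemma~\ref{lem:even} with $s=0$. This gives a ribbon $\beta''$ with
$$g(\beta'')\geq G\qquad\hbox{and}\qquad r_{\beta''}\geq_sr_\beta+\Pi.$$

\emph{Stage 4: the losses.} Join $\beta''$ to $\alpha$ by the path of Lemma~\ref{lem:path}. Consider a step on this path, of length $L\geq G$. Since $G\geq k+13+28\tau$, Part 2 of Proposition~\ref{prop:loss} applies with $t=2\tau+\lfloor(L-G)/14\rfloor$ and the same $k$ as in Stage 2. So the step decreases the ribbon Schur function by at most
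$$2^{-t}\,s_{S_k}\,s_{D_6}\,r_{\gamma'},$$
where $\gamma'$ has the same numbers of long and short rows as $\gamma$. The merged gap of $\gamma'$ is at least $2G-2k-12\geq T$, and its other gaps are at least $G$. As $150\,n\,4^{-\tau}\leq\frac12$, Corollary~\ref{cor:flat} gives $r_{\gamma'}\leq_s2r_\gamma$. Thus the step loses at most $2^{1-t}\,\Pi$.

There are at most $4n$ steps of each length. Hence the total loss is at most
$$4n\cdot2\cdot4^{-\tau}\sum_{L\geq G}2^{-\lfloor(L-G)/14\rfloor}\,\Pi=224\,n\,4^{-\tau}\,\Pi\leq_s\tfrac34\,\Pi.$$
We conclude that $r_\alpha-r_\beta\geq_s\frac14\Pi>_s0$.
\end{proof}

\begin{corollary}\label{cor:almost}
Let $a\geq2$ and $n\geq1$, and choose $\alpha,\beta\in\Rnm$ independently and uniformly at random. With probability at least
$$1-(56\log_2n+661)\,\frac{n(n+1)}{m+n},$$
their minimum gaps differ and the ribbon with the larger minimum gap is larger in the Schur-positivity order. In particular, almost all pairs are comparable when $m/(n^2\log(n+1))\to\infty$.
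\end{corollary}

\begin{proof}
There are $\binom{m+n}{n}$ profiles. For each $s$, at most $(n+1)\binom{m+n-1}{n-1}$ of them have an entry equal to $s$. So $g(\alpha)$ takes any given value with probability at most $n(n+1)/(m+n)$. Given $\beta$, Theorem~\ref{thm:main} applies in one direction or the other unless $g(\alpha)$ is one of at most $56\log_2n+661$ integers.
\end{proof}

\subsection{Sharpness of the margin}\label{subsec:sharp}

Many gaps of moderate size can outweigh a single small one. We end by showing that for this reason the margin in Theorem~\ref{thm:main} has the right order of growth.

\begin{proposition}\label{prop:sharp}
For each $a\geq2$ there is a $c>0$ with the following property. For all large $n$ there exist $m$ and incomparable $\alpha,\beta\in\Rnm$ such that $g(\alpha)\geq g(\beta)+c\log n$.
\end{proposition}

\begin{proof}
We use the ring homomorphism $\ex$ that sends $s_A$ to $f^A/|A|!$, where $f^A$ is the number of standard tableaux of shape $A$. It respects $\geq_s$, and $\ex(s_A)\leq1$. Moreover, $\ex(s_A)$ is the volume of the order polytope of $A$ \cite{Sta}. In $S_k$ and $D_k$, a chain of cells moving right and down has at most $2a$ elements. We may therefore confine each coordinate to an interval of length $1/(2a)$ according to the height of its cell. This shows that $\ex(s_A)\geq(2a)^{-|A|}$ for these shapes.

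Let $T$ be as in the proof of Theorem~\ref{thm:main}, and put $G=41+\lceil c\log n\rceil$. Let $\alpha$ have $p_i=G$ for all odd $i<n$, with every other gap equal to $4T+2G+100$. Then $m\geq2T(n+1)$, so we can choose $\beta\in\Rnm$ with $p_0=41$ and all other gaps at least $2T$. By Theorem~\ref{thm:necessary}, $r_\beta\not\geq_sr_\alpha$. It remains to show that $\ex(r_\alpha)<\ex(r_\beta)$.

Increase each of the $\lfloor n/2\rfloor$ gaps of size $G$ in $\alpha$ by one forward step. Suppose that one of these steps starts from $\delta$. By Proposition~\ref{prop:gain} with $k=G+2$, it gains at least $s_{S_k}s_{D_6}r_\gamma$, where $\gamma$ arises from $\delta$ by deleting consecutive rows. We can write $\delta=\xi\cdot\eta\cdot\zeta$ and $\gamma=\xi\cdot a^{12}\cdot\zeta$ with $\xi$ and $\zeta$ nonempty. Theorem~\ref{thm:glue} and Equation~\eqref{eq:product} give
$$\ex(r_\gamma)\geq\ex(s_{D_6})\,\ex(r_\xi)\,\ex(r_\zeta)\geq\ex(s_{D_6})\,\ex(r_\delta).$$
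So the step multiplies $\ex$ by at least $1+\ex(s_{S_k})\,\ex(s_{D_6})^2$. If $c$ is small enough and $n$ is large, this is at least $1+n^{-1/2}$. Applying Lemma~\ref{lem:even} afterwards, we reach a ribbon $\alpha'$ with $g(\alpha')\geq T$ and
$$\ex(r_{\alpha'})\geq(1+n^{-1/2})^{\lfloor n/2\rfloor}\,\ex(r_\alpha).$$

Now move the first long row of $\beta$ forward until $p_0=T$, and call the result $\beta'$. These steps have lengths $41,\ldots,T-1$, and $g(\beta')\geq T$. Part 1 of Proposition~\ref{prop:loss} and Corollary~\ref{cor:flat} give
$$\ex(r_\beta)\geq\kappa\,\ex(r_{\beta'})\geq\tfrac12\kappa\,\ex(r_{\alpha'}),\qquad\hbox{where }\kappa=\prod_{t\geq1}(1-4^{-t})^{28}>0.$$
Since $(1+n^{-1/2})^{\lfloor n/2\rfloor}\to\infty$, we have $\ex(r_\beta)>\ex(r_\alpha)$ for all large $n$.
\end{proof}

\end{document}
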